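\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eb}{\bar{e}}

\begin{document}

\title[Quantization by one compression]
{A short proof of strict deformation quantization for Heisenberg type
Poisson--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahng proved that a family of twisted group $C^*$--algebras is a strict
deformation quantization of a non-linear Poisson--Lie group $G$, dual to
the Heisenberg group. We give a short, self-contained proof. One explicit
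isometry compresses the regular representation at any value of $\hbar$ to
the regular representation at any other value, up to a Gaussian factor.
This replaces the semi-continuity and amenability theorems for twisted
crossed products, and it shows that the norms are Lipschitz in $\hbar$.
We also give short verifications for the comultiplication, counit,
antipode, Haar functional and quantum $R$--matrix.
\end{abstract}
\maketitle

{\sc Introduction.}
In \cite{K2}, Kahng constructed a non-compact quantum group by deforming
the functions on a solvable Poisson--Lie group $G$. The construction rests
on his Theorem 2.10, which says that certain twisted convolutions form a
{\em strict\/} deformation quantization of $G$ in the sense of Rieffel
\cite{Rf1}. The difficult part of this statement is the continuity of the
$C^*$--norms in $\hbar$, because the regular representations depend on
$\hbar$ only strongly continuously.

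Kahng deduces the theorem from \cite[Theorem 3.4]{K1}. In that approach
the full norms are upper semi-continuous and the reduced norms are lower
semi-continuous \cite{Rf2}, and the two agree by the theory of twisted
crossed products by amenable groups \cite{PR1,PR2}. The same Poisson
bracket can also be quantized, in a different ordering, by Rieffel's theory
for actions of $\R^d$ \cite{Rf3}, which uses oscillatory integrals and
Hilbert modules.

Our proof needs only the Fourier transform of a Gaussian. We take the
classical isometry, based on Fell's absorption principle \cite{F}, which
shows that full and reduced norms agree for an amenable group. We use it
with {\em two different cocycles\/}. The result is one exact identity,
equation \eqref{compress} below, which compares the norms at any two values
of $\hbar$. The two values can be interchanged, so both semi-continuities
follow at once. No universal $C^*$--algebra is involved, and neither
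$\hbar=0$ nor the set where the bracket vanishes needs separate treatment.

The ingredients have a history. Lipschitz dependence of spectral edges on a
constant magnetic field is due to Bellissard \cite{Be}, who used tensor
products of projective representations. Cornean \cite{C} gave a proof using
the magnetic heat kernel, and Cornean and Purice \cite{CP} gave one by
localization. These are the closest precedents for Lemma \ref{key}: the
form of the estimate and the width of our Gaussian are already there. Those
two proofs estimate quadratic forms of self-adjoint operators, with cut-offs
or expansions of the flux, and the exact identity makes these steps
unnecessary. Gaussian completely positive maps on Rieffel deformations occur
in \cite{KNW}, and twisted absorption followed by a slice map occurs in
\cite{BNS}. What we contribute is the short route from these ideas to
Kahng's theorem.

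Section 1 fixes the notation, and section 2 contains the whole proof of the
theorem. The later sections are not needed for it. They treat the other
structures announced in \cite{K2}: the comultiplication and multiplicative
unitary (section 3), the counit and antipode (section 4), the Haar
functional (section 5), and the $R$--matrix (section 6). The definitions of
all these objects are Kahng's, but no result of \cite{K1} or \cite{K2} is
assumed.

\section{The Poisson--Lie group}

Let $V=\R^n\times\R^n$, with elements written $u=(a,b)$, $v=(x,y)$ or
$k=(p,q)$. Fix a real number $\lambda\ne0$, and put
$$
e(t)=e^{2\pi it},\quad \eb(t)=e^{-2\pi it},\quad
\beta(u,v)=a\cdot y,\quad \eta(r)=\frac{e^{2\lambda r}-1}{2\lambda}.
$$

\begin{defn}
Let $G=V\times\R$, with the group law and the Poisson bracket
\begin{gather*}
(k,r)(k',r')=(e^{\lambda r'}k+k',r+r'),\\
\{\phi,\psi\}=\eta(r)\,(\partial_p\phi\cdot\partial_q\psi
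-\partial_p\psi\cdot\partial_q\phi).
\end{gather*}
\end{defn}

The multiplication of $G$ is a Poisson map because
\begin{equation}\label{eta}
\eta(r+r')=e^{2\lambda r'}\eta(r)+\eta(r').
\end{equation}
Since $\eta'(0)=1$, the linearized bracket at the identity is that of the
Heisenberg Lie algebra. Thus $G$ is dual to the Heisenberg group.

Let $\cA$ be the space of Schwartz functions on $V\times\R$ with compact
support in $r$. It is a dense ${}^*$--subalgebra of $C_0(G)$, closed under
the bracket. The partial Fourier transform $\phi\mapsto\phi^\vee$, given by
$$
\phi(k,r)=\int_V\eb(k\cdot u)\,\phi^\vee(u,r)\,du,
$$
is a bijection of $\cA$. Throughout the paper, $f=\phi^\vee$ and
$g=\psi^\vee$. We use the two finite quantities
\begin{align*}
\|f\|_{L^1}&=\int\sup_r|f(u,r)|\,du,\\
N(\phi)&=\int|u|^2\sup_r\bigl(1+\eta(r)^2\bigr)|f(u,r)|\,du.
\end{align*}
For a function $K(u,v)$, which may also depend on $r$, write
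$$
(f*_Kg)(v,r)=\int f(u,r)\,g(v-u,r)\,K(u,v-u)\,du.
$$
The transform turns $\partial_p$ and $\partial_q$ into multiplication by
$-2\pi ia$ and $-2\pi ib$. Hence
\begin{equation}\label{bracket}
\frac{i}{2\pi}\{\phi,\psi\}^\vee=f*_Bg,\qquad
B(u,v)=-2\pi i\,\eta(r)\bigl(\beta(u,v)-\beta(v,u)\bigr).
\end{equation}

\section{Strict deformation quantization of $G$}

For $\hbar\in\R$, let $\sigma_\hbar(u,v)=\eb[\hbar\eta(r)\beta(u,v)]$.
Functions of $r$ act by multiplication on $\cH=L^2(V\times\R)$. They
commute with the unitary operators $L^\hbar_u$ defined by
$$
(L^\hbar_u\xi)(u+v,r)=\sigma_\hbar(u,v)\,\xi(v,r).
$$
Since $\beta$ is bilinear,
\begin{equation}\label{weyl}
L^\hbar_uL^\hbar_v=\sigma_\hbar(u,v)L^\hbar_{u+v},\qquad
(L^\hbar_u)^*=\sigma_\hbar(u,u)L^\hbar_{-u}.
\end{equation}
All operator valued integrals below are taken in the weak sense. The next
definition is that of \cite[\S2]{K2}.

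\begin{defn}
For $\phi,\psi\in\cA$, let $L^\hbar_\phi=\int f(u,r)L^\hbar_u\,du$ and
$\|\phi\|_\hbar=\|L^\hbar_\phi\|$. Define a product and an involution by
$$
(\phi\times_\hbar\psi)^\vee=f*_{\sigma_\hbar}g,\qquad
(\phi^{*_\hbar})^\vee(u,r)=\sigma_\hbar(u,u)\overline{f(-u,r)}.
$$
\end{defn}

\begin{prop}\label{algebra}
These operations make $\cA$ a pre-$C^*$--algebra, and
$\|\phi\|_\hbar\le\|f\|_{L^1}$. For $\hbar=0$ they are the sup-norm, the
pointwise product and complex conjugation.
\end{prop}

\begin{proof}
For $r$ in a compact set, each derivative of $\sigma_\hbar$ grows at most
polynomially in $(u,v)$. So the operations preserve $\cA$. By \eqref{weyl},
the map $\phi\mapsto L^\hbar_\phi$ carries them to the operator product and
adjoint. This map is injective: for $\xi=(\phi^{*_\hbar})^\vee$, the
continuous function $L^\hbar_\phi\xi=f*_{\sigma_\hbar}\xi$ has the value
$\int|f(u,r)|^2\,du$ at $(0,r)$. Hence $\cA$ inherits all the axioms from
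$\mathcal{B}(\cH)$. The norm bound holds because each $L^\hbar_u$ is
unitary. Finally $\sigma_0=1$, so the partial Fourier transform turns
$L^0_\phi$ into multiplication by $\phi$.
\end{proof}

We denote the completion by $A_\hbar$. The following lemma is the main step.

\begin{lem}\label{key}
For all $\phi\in\cA$ and $\hbar,\tau\in\R$,
$$
\|\phi\|_\hbar\le\|\phi\|_{\hbar+\tau}+\pi|\tau|N(\phi).
$$
\end{lem}

\begin{proof}
Assume $\tau\ne0$ and write $\Pi_u=L^\hbar_u$. The Gaussian
$\gamma(v)=(2|\tau|)^{n/2}e^{-\pi|\tau||v|^2}$ is a unit vector in $L^2(V)$,
so
$$
J:\cH\to L^2(V,\cH),\qquad (J\xi)(v)=\gamma(v)\,\Pi_v^*\xi,
$$
is an isometry. It intertwines the functions of $r$, and
$J^*\zeta=\int\gamma(v)\Pi_v\zeta(v)\,dv$. On $L^2(V,\cH)$, let
$$
(\Lambda_u\zeta)(u+v)=\sigma_{\hbar+\tau}(u,v)\,\zeta(v).
$$
This is $L^{\hbar+\tau}_u\otimes1$, where $1$ acts in the $V$--variable of
$\cH$. So the operator $\Lambda_\phi=\int f(u,r)\Lambda_u\,du$ has norm
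$\|\phi\|_{\hbar+\tau}$.

By \eqref{weyl}, $\Pi_{u+v}\Pi_v^*=\sigma_{-\hbar}(u,v)\Pi_u$. Therefore
\begin{equation}\label{compress}
J^*\Lambda_uJ=\int\gamma(u+v)\gamma(v)\,\sigma_{\hbar+\tau}(u,v)\,
\Pi_{u+v}\Pi_v^*\,dv=m(u,r)\,\Pi_u,
\end{equation}
where $m(u,r)=\int\gamma(u+v)\gamma(v)\sigma_\tau(u,v)\,dv$. Now
$\gamma(u+v)\gamma(v)=e^{-\pi|\tau||u|^2/2}\gamma(v+u/2)^2$, and the Fourier
transform of $\gamma^2$ is $e^{-\pi|k|^2/(2|\tau|)}$. Hence
$$
m(u,r)=\exp\Bigl(\pi i\tau\eta(r)\,a\cdot b
-\frac{\pi|\tau|}{2}\bigl(|u|^2+\eta(r)^2|a|^2\bigr)\Bigr).
$$
Since $|1-e^z|\le|z|$ for $\operatorname{Re}z\le0$, we have
$|1-m|\le\pi|\tau|(1+\eta(r)^2)|u|^2$. Integrating \eqref{compress} against
$f$ gives
$$
\|L^\hbar_\phi-J^*\Lambda_\phi J\|\le\|(1-m)f\|_{L^1}\le\pi|\tau|N(\phi),
$$
and $\|J^*\Lambda_\phi J\|\le\|\phi\|_{\hbar+\tau}$.
\end{proof}

We can now prove \cite[Theorem 2.10]{K2}, with explicit rates.

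\begin{theorem}\label{main}
The family
$(\cA,\times_\hbar,{}^{*_\hbar},\|\ \|_\hbar)_{\hbar\in\R}$ is a strict
deformation quantization of $\cA$ in the direction of
$\frac1{2\pi}\{\ ,\ \}$. More precisely:
\begin{enumerate}
\item Each member is a pre-$C^*$--algebra, and for $\hbar=0$ the operations
are those of $C_0(G)$.
\item The $A_\hbar$ form a continuous field of $C^*$--algebras over $\R$, in
which each $\phi\in\cA$ is a continuous section, and
$$
\bigl|\,\|\phi\|_\hbar-\|\phi\|_{\hbar'}\bigr|
\le\pi N(\phi)\,|\hbar-\hbar'|.
$$
\item For $\phi,\psi\in\cA$ and $\hbar\ne0$,
$$
\left\|\frac{\phi\times_\hbar\psi-\psi\times_\hbar\phi}{\hbar}
-\frac{i}{2\pi}\{\phi,\psi\}\right\|_\hbar
\le2\pi^2N(\phi)N(\psi)\,|\hbar|.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{algebra}.

The inequality in (2) is Lemma \ref{key}, applied in both directions. As
usual, call a section $X$ continuous if for each $\hbar'$ and
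$\varepsilon>0$ there is $\phi\in\cA$ with
$\|X(\hbar)-\phi\|_\hbar<\varepsilon$ for $\hbar$ near $\hbar'$. A linear
space of sections which is dense in each fibre and has continuous norms
defines in this way a continuous field of Banach spaces \cite[10.2.3]{D}.
Since
$|\sigma_\hbar-\sigma_{\hbar'}|\le2\pi|\hbar-\hbar'||\eta(r)||u||v|$,
the $L^1$--bound shows that
$\|\phi\times_\hbar\psi-\phi\times_{\hbar'}\psi\|_\hbar$ and
$\|\phi^{*_\hbar}-\phi^{*_{\hbar'}}\|_\hbar$ are $O(|\hbar-\hbar'|)$.
So products and adjoints of continuous sections are continuous.

Part (3) is the usual Taylor estimate. By \eqref{bracket}, the transform of
the function inside the norm is $f*_Kg$, where
$$
K(u,v)=\frac{\sigma_\hbar(u,v)-\sigma_\hbar(v,u)}{\hbar}-B(u,v).
$$
From $|\eb(t)-1+2\pi it|\le2\pi^2t^2$ we get
$$
|K|\le2\pi^2|\hbar|\eta(r)^2\bigl(\beta(u,v)^2+\beta(v,u)^2\bigr)
\le2\pi^2|\hbar|\eta(r)^2|u|^2|v|^2.
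$$
Hence $\|f*_Kg\|_{L^1}\le2\pi^2|\hbar|N(\phi)N(\psi)$.
\end{proof}

The equality of the full and reduced norms is an input to the earlier proof.
Here it is a by-product.

\begin{cor}\label{full}
Let $\rho$ be a self-adjoint operator on a separable Hilbert space. Let
$(\Pi_u)_{u\in V}$ be a measurable family of unitaries commuting with
$\rho$, such that
$\Pi_u\Pi_v=\eb[\hbar\eta(\rho)\beta(u,v)]\Pi_{u+v}$. Then
$$
\Bigl\|\int f(u,\rho)\Pi_u\,du\Bigr\|\le\|\phi\|_\hbar.
$$
Thus $A_\hbar$ is also the full twisted group $C^*$--algebra
$C^*(V,C_0(\R),\sigma_\hbar)$, whose norm is the supremum over all such
covariant pairs.
\end{cor}

\begin{proof}
Repeat the proof of Lemma \ref{key} with this $\Pi$ and with $\rho$ in place
of $r$. By the spectral theorem for $\rho$, the operator $\Lambda_\phi$ is a
direct integral of copies of the fibres of $L^{\hbar+\tau}_\phi$ over points
$r\in\R$. These fibres depend strongly continuously on $r$, so every one of
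them has norm at most $\|\phi\|_{\hbar+\tau}$. We obtain the bound
$\|\phi\|_{\hbar+\tau}+\pi|\tau|N(\phi)$. Let $\tau\to0$.
\end{proof}

\section{The multiplicative unitary operator. Comultiplication}

From now on $\hbar=1$. We write $A=A_1$ and $L(u)=L^1_u$, and we identify
$\phi$ with $L^1_\phi$. Subscripts will indicate legs of a tensor product.
Thus $v_j,r_j$ are the coordinate operators of the $j$th copy of $\cH$, and
we put $E_j=e^{\lambda r_j}$. An expression such as $L_2(v_1)$, whose
argument commutes with the operators of the family, is defined fibrewise.
The flip is denoted by $\Sigma$.

By a {\em substitution\/} we mean a map $F\mapsto c\cdot(F\circ\theta)$,
where $\theta$ is a diffeomorphism of a Euclidean space and $c$ is smooth
and nowhere zero. It is a homeomorphism of $C_c^\infty$, so it sends the
span of the elementary tensors to a dense subspace of $C_c^\infty$.

\begin{defn}
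Let $(D(t)\xi)(v,r)=e^{-n\lambda t}\xi(e^{-\lambda t}v,r+t)$, a
one-parameter unitary group on $\cH$. On $\cH\otimes\cH$, put
$$
U=D_1(r_2)L_2(v_1).
$$
\end{defn}

Written out on functions, this is the operator of
\cite[Proposition 3.1]{K2}.

\begin{prop}\label{unitary}
We have
\begin{equation}\label{AdU}
Ur_1U^*=r_1+r_2,\qquad UL_1(u)U^*=L_1(E_2u)L_2(u),
\end{equation}
and $U_{23}U_{12}=U_{12}U_{13}U_{23}$. Moreover, $U$ is regular in the sense
of \cite{BS}: the slices $(\id\otimes\omega)(\Sigma U)$, with $\omega$
normal, span a dense subspace of the compact operators.
\end{prop}

\begin{proof}
Let $(W(\mu,u)\xi)(u+v,r)=\eb[\mu\beta(u,v)]\xi(v,r)$, so that
$L(u)=W(\eta(r),u)$. The relation $L(u+v)L(v)^*=\sigma_{-1}(u,v)L(u)$,
already used in \eqref{compress}, gives
$$
L_2(v_1)L_1(u)L_2(v_1)^*=W_1\bigl(\eta(r_1)-\eta(r_2),u\bigr)L_2(u).
$$
Conjugation by $D(t)$ acts by
$$
v\mapsto e^{-\lambda t}v,\qquad r\mapsto r+t,\qquad
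W(\mu,u)\mapsto W(e^{-2\lambda t}\mu,e^{\lambda t}u).
$$
By \eqref{eta}, $E_2^{-2}\bigl(\eta(r_1+r_2)-\eta(r_2)\bigr)=\eta(r_1)$, and
\eqref{AdU} follows. Applying \eqref{AdU} in the legs $2,3$, we get
\begin{align*}
U_{23}U_{12}U_{23}^*&=D_1(r_2+r_3)L_2(E_3v_1)L_3(v_1)\\
&=D_1(r_2)L_2(v_1)D_1(r_3)L_3(v_1)=U_{12}U_{13}.
\end{align*}

For regularity, write $z=(v,r)$. The operator $U$ is a substitution, with
$$
\theta_1(z,z')=(e^{-\lambda r'}v,r+r'),\qquad
\theta_2(z,z')=(v'-e^{-\lambda r'}v,r').
$$
If $\omega=\langle\,\cdot\,\xi',\xi''\rangle$ with
$\xi',\xi''\in C_c^\infty$, the slice sends $\xi$ to the function
$$
z\mapsto\int c(z',z)\,\xi\bigl(\theta_1(z',z)\bigr)\,
\xi'\bigl(\theta_2(z',z)\bigr)\overline{\xi''(z')}\,dz'.
$$
Each $\theta_j$ is a diffeomorphism in its $j$th argument. Taking
$\theta_1(z',z)$ as the variable of integration, we see that the kernel of
the slice is a fixed substitution applied to $\xi'\otimes\overline{\xi''}$.
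Such kernels span a dense subspace of the Hilbert--Schmidt operators, and
such $\omega$ span a dense subspace of the normal functionals.
\end{proof}

\begin{theorem}\label{comult}
The formula $\Delta(X)=U(X\otimes1)U^*$ defines a nondegenerate,
coassociative ${}^*$--homomorphism $\Delta:A\to M(A\otimes A)$. Each of
$\Delta(A)(1\otimes A)$ and $\Delta(A)(A\otimes1)$ spans a dense subspace of
$A\otimes A$.
\end{theorem}

\begin{proof}
By the $L^1$--bound, the operators
\begin{equation}\label{LF}
\iint F(u,r_1,v,r_2)L_1(u)L_2(v)\,du\,dv
\end{equation}
with $F\in C_c^\infty$ form a dense subspace of $A\otimes A$. By
\eqref{AdU},
$$
\Delta(\phi)=\int f(u,r_1+r_2)L_1(E_2u)L_2(u)\,du.
$$
Hence by \eqref{weyl},
\begin{align}
\Delta(\phi)(1\otimes\psi)=\iint&f(u,r_1+r_2)g(v,r_2)\,
\eb[\eta(r_2)\beta(u,v)]\notag\\
&\cdot L_1(E_2u)L_2(u+v)\,du\,dv,\label{product}\\
\Delta(\phi)(\psi\otimes1)=\iint&f(u,r_1+r_2)g(v,r_1)\,
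\eb[\eta(r_1)E_2\beta(u,v)]\notag\\
&\cdot L_1(E_2u+v)L_2(u)\,du\,dv.\notag
\end{align}
Each has the form \eqref{LF}, where $F$ is a fixed substitution applied to
$f\otimes g$. Letting $f,g$ run through $C_c^\infty$, we obtain both density
statements. They imply that $\Delta$ takes values in $M(A\otimes A)$ and is
nondegenerate. Finally, $(\Delta\otimes\id)\Delta(X)$ and
$(\id\otimes\Delta)\Delta(X)$ are the conjugates of $X_1$ by $U_{12}U_{13}$
and by $U_{23}U_{12}$. They agree by the pentagon equation, since $U_{23}$
commutes with $X_1$.
\end{proof}

\bigskip
\begin{center}{\sc Appendix: The extended algebra}\end{center}
\smallskip

The $R$--matrix belongs to a larger algebra. Add a real variable $w$, let
the preceding operators act on $\tilde{\cH}=\cH\otimes L^2(\R)$, and put
$$
(S(t)\xi)(v,r,w)=\xi(\alpha_{-t}v,r,w-t),\qquad
\alpha_t(x,y)=(e^tx,e^{-t}y).
$$
Then $S(t)$ commutes with $r$ and with $D$. Conjugation by $S(t)$ sends $v$
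to $\alpha_{-t}v$ and $L(u)$ to $L(\alpha_tu)$. Let $\tilde A$ be the norm
closure of the ${}^*$--algebra of operators
$$
\iint F(u,t,r)L(u)S(t)\,du\,dt,\qquad F\in C_c^\infty.
$$
Put $\tilde U=US_2(w_1)$ and
$\tilde\Delta(X)=\tilde U(X\otimes1)\tilde U^*$. These are the objects of
the Appendix to \cite[\S3]{K2}, acting on $\tilde{\cH}$.

The factor $S_2(w_1)$ commutes with $r_1$ and $L_1(u)$. It conjugates
$S_1(t)$ to $S_1(t)S_2(t)$, which commutes with $U$. So \eqref{AdU} holds
for $\tilde U$, and $\tilde\Delta(S(t))=S(t)\otimes S(t)$. Hence
$$
\tilde U_{23}\tilde U_{12}\tilde U_{23}^*
=U_{12}U_{13}S_2(w_1)S_3(w_1)=\tilde U_{12}\tilde U_{13}.
$$
In the analogue of \eqref{product} the operator factor is
$L_1(E_2u)S_1(t)L_2(u+\alpha_tv)S_2(t+t')$, which again comes from a
substitution. The same is true of the second product. So Theorem
\ref{comult} holds for $(\tilde A,\tilde\Delta)$, with the same proof.

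\section{The counit and the antipode}

\begin{theorem}
The functional $\epsilon(\phi)=\phi(0,0)$ extends to a character of $A$, and
$(\epsilon\otimes\id)\Delta=(\id\otimes\epsilon)\Delta=\id$.
\end{theorem}

\begin{proof}
We have $\epsilon(\phi)=\int f(u,0)\,du$. Since $\eta(0)=0$, this is a
${}^*$--homomorphism on $\cA$. It is bounded by Corollary \ref{full}, with
$\rho=0$ and $\Pi_u=1$. Applying $\epsilon$ to the $j$th leg of \eqref{LF}
sets $r_j=0$ and $L_j=1$. So $\epsilon\otimes\id$ sends \eqref{product} to
$\phi\times\psi$, and $\id\otimes\epsilon$ sends it to $\epsilon(\psi)\phi$.
As $\psi$ is arbitrary, both identities follow.
\end{proof}

Let $(T\xi)(v,r)=e^{n\lambda r}\,\overline{\xi(e^{\lambda r}v,-r)}$. This is
a conjugate linear isometry of $\cH$ with $T^2=1$.

\begin{prop}
The formula $\kappa(X)=TX^*T$ defines an involutive anti-automorphism of
$A$, and $(\kappa\otimes\kappa)\Delta(X)=\Sigma\Delta(\kappa(X))\Sigma$.
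\end{prop}

\begin{proof}
We have $TrT=-r$. Also $TL(u)T=L(e^{-\lambda r}u)$, because
$e^{2\lambda r}\eta(-r)=-\eta(r)$. Thus
\begin{equation}\label{kappa}
\kappa(\phi)=\int f(u,-r)\,L(e^{-\lambda r}u)^*\,du,
\end{equation}
which lies in $\cA$. This proves the first assertion. Moreover,
\begin{align*}
(\kappa\otimes\kappa)\Delta(\phi)
&=\int f(u,-r_1-r_2)L_1(E_1^{-1}E_2^{-1}u)^*L_2(E_2^{-1}u)^*\,du,\\
\Delta(\kappa(\phi))
&=\int f(u,-r_1-r_2)L_1(E_1^{-1}u)^*L_2(E_1^{-1}E_2^{-1}u)^*\,du,
\end{align*}
and the flip interchanges these.
\end{proof}

\section{The Haar functional}

For $\phi\in\cA$, let $h(\phi)=\iint\phi(k,r)\,dk\,dr=\int f(0,r)\,dr$. If
$F$ is a Schwartz function with compact support in $(r_1,r_2)$, then
$\id\otimes h$ sends \eqref{LF} to the element of $\cA$ with transform
$\int F(u,r,0,t)\,dt$. As in \cite{K2}, we work on these dense subalgebras.
The extension of $h$ to a $C^*$--algebraic Haar weight is the subject of
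\cite{K3}, and we do not repeat it.

\begin{prop}
The functional $h$ is a faithful trace on $\cA$, and $h\circ\kappa\ne h$.
For $\phi,\psi\in\cA$,
$$
(\id\otimes h)\bigl((1\otimes\phi)\Delta(\psi)\bigr)
=\kappa\bigl((\id\otimes h)(\Delta(\phi)(1\otimes\psi))\bigr).
$$
\end{prop}

\begin{proof}
The expression
$$
h(\phi\times\psi)=\iint f(u,r)g(-u,r)\,e[\eta(r)\beta(u,u)]\,du\,dr
$$
is symmetric in $\phi$ and $\psi$, and it equals $\iint|f|^2$ when
$\psi=\phi^*$. By \eqref{kappa},
$h(\kappa(\phi))=\int e^{-2n\lambda r}f(0,r)\,dr$, so $h\circ\kappa\ne h$.

By \eqref{product} and \eqref{kappa}, the right side of the stated identity
is
$$
\iint f(u,t-r)g(-u,t)\,e[\eta(t)\beta(u,u)]\,
L(e^{\lambda(t-r)}u)^*\,du\,dt.
$$
Put $u=-v$ and $t=r+t'$. By \eqref{weyl} and \eqref{eta}, this becomes
$$
\iint f(-v,t')g(v,r+t')\,e[\eta(t')\beta(v,v)]\,
L(e^{\lambda t'}v)\,dv\,dt'.
$$
Expanding $(1\otimes\phi)\Delta(\psi)$ as in \eqref{product} shows that this
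is the left side.
\end{proof}

\section{The quantum $R$--matrix}

Define self-adjoint generators on $\tilde{\cH}$ by
$$
L(a,0)=\eb(a\cdot P),\qquad L(0,b)=\eb(b\cdot Q),\qquad S(t)=\eb(ts).
$$
Here $P$ and $Q$ are $n$--tuples, and subscripts still indicate legs. Every
sum or product of unbounded operators below is a function of a strongly
commuting family, and is defined by the joint functional calculus.

\begin{defn}(\cite[\S6]{K2})
Let $R=\Phi\Phi'$, where
$$
\Phi=\eb\bigl[\lambda(r_1s_2+r_2s_1)\bigr],\qquad
\Phi'=\eb\bigl[2\lambda E_2^{-1}P_1\cdot Q_2\bigr].
$$
\end{defn}

\begin{theorem}
The operator $R$ is a unitary element of $M(\tilde A\otimes\tilde A)$, and
$R\tilde\Delta(X)R^*=\Sigma\tilde\Delta(X)\Sigma$ for $X\in\tilde A$.
Moreover,
\begin{gather*}
(\tilde\Delta\otimes\id)(R)=R_{13}R_{23},\qquad
(\id\otimes\tilde\Delta)(R)=R_{13}R_{12},\\
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
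\end{gather*}
\end{theorem}

\begin{proof}
Multiplication by $L(u)$, $S(t)$ or $\eb(tr)$ changes a coefficient function
$F\in C_c^\infty$ by a substitution, $L^1$--continuously in the parameter.
So these are strictly continuous families in $M(\tilde A)$. Bounded
continuous functions of the generators of a strictly continuous unitary
representation of a vector group are again multipliers. This applies to
$\Phi$ and $\Phi'$.

By \eqref{weyl}, conjugation by $L(0,b)$ sends $P$ to $P-\eta(r)b$, and
conjugation by $L(a,0)$ sends $Q$ to $Q+\eta(r)a$. Since
$2\lambda\eta(r_j)=E_j^2-1$, conjugation by $\Phi'$ fixes $P_1,Q_2$ and acts
by
$$
P_2\mapsto P_2-(E_2-E_2^{-1})P_1,\qquad
Q_1\mapsto Q_1+(E_1^2-1)E_2^{-1}Q_2.
$$
Conjugation by $\Phi=S_1(\lambda r_2)S_2(\lambda r_1)$ multiplies
$P_1,P_2,Q_1,Q_2$ by $E_2,E_1,E_2^{-1},E_1^{-1}$, respectively. Applying
the two in turn,
\begin{align*}
\tilde\Delta(P)&=E_2P_1+P_2\ \mapsto\ E_2^{-1}P_1+P_2\
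\mapsto\ P_1+E_1P_2,\\
\tilde\Delta(Q)&=E_2Q_1+Q_2\ \mapsto\ E_2Q_1+E_1^2Q_2\
\mapsto\ Q_1+E_1Q_2.
\end{align*}
The results are the flips of $\tilde\Delta(P)$ and $\tilde\Delta(Q)$. Also
$R$ commutes with $r_1+r_2$ and with $S(t)\otimes S(t)$. Since
$L(a,b)=L(0,b)L(a,0)$, integration gives
$R\tilde\Delta(X)R^*=\Sigma\tilde\Delta(X)\Sigma$.

Both $r$ and $s$ are additive under $\tilde\Delta$. So
$(\tilde\Delta\otimes\id)(\Phi)=\Phi_{13}\Phi_{23}$ and
$(\id\otimes\tilde\Delta)(\Phi)=\Phi_{13}\Phi_{12}$. By the action of $\Phi$
found above,
\begin{align*}
(\tilde\Delta\otimes\id)(\Phi')
&=\eb\bigl[2\lambda E_3^{-1}(E_2P_1+P_2)\cdot Q_3\bigr]
=\Phi_{23}^*\Phi'_{13}\Phi_{23}\Phi'_{23},\\
(\id\otimes\tilde\Delta)(\Phi')
&=\eb\bigl[2\lambda E_2^{-1}E_3^{-1}P_1\cdot(E_3Q_2+Q_3)\bigr]
=\Phi_{12}^*\Phi'_{13}\Phi_{12}\Phi'_{12}.
\end{align*}
Multiplying, we obtain $R_{13}R_{23}$ and $R_{13}R_{12}$. Finally,
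conjugation by $R_{12}$ flips the first two legs of
$(\tilde\Delta\otimes\id)(R)=R_{13}R_{23}$. This is the Yang--Baxter
equation.
\end{proof}

For the relation of $R$ to the classical $r$--matrix as $\lambda\to0$, which
we do not revisit, see the end of \cite[\S6]{K2}.

\end{document}
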